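\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Critical curve for the global existence of solutions\\
to a parabolic system with diffusions of different orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the weakly coupled system $\partial_tu+(-\Delta)^{\alpha/2}u=v^p$,
$\partial_tv+(-\Delta)^{\beta/2}v=u^q$ with $0<\alpha<\beta\le2$.
In every dimension and for all $p,q>0$ with $pq>1$, we give an explicit necessary and sufficient
condition for the existence of nontrivial nonnegative global-in-time solutions.
In contrast with the case $\alpha=\beta$, whole arcs of the critical curve can belong to the
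region of global existence. We also determine which slowly decaying powers are allowed as small initial data and,
for $p,q>1$, extend the criterion to arbitrary orders $0<\alpha<\beta<\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper deals with the Cauchy problem
\begin{equation}
\label{eq:1.1}
\left\{
\begin{array}{ll}
\partial_t u+(-\Delta)^{\alpha/2}u=|v|^p, & x\in\R^N,\ t>0,\vspace{4pt}\\
\partial_t v+(-\Delta)^{\beta/2}v=|u|^q, & x\in\R^N,\ t>0,\vspace{4pt}\\
u(x,0)=\varphi(x),\quad v(x,0)=\psi(x),\qquad & x\in\R^N,
\end{array}
\right.
\end{equation}
where $N\ge1$, $0<\alpha<\beta$, $p,q>0$ and $pq>1$.
Our purpose is to find all pairs $(p,q)$ for which \eqref{eq:1.1} has a nontrivial global-in-time solution.
The main case is $\beta\le2$, in which both diffusions preserve positivity.
\vspace{5pt}

Let us fix the notion of solution. For $\gamma>0$, let $\Gamma_\gamma(x,y,t)$ be the fundamental solution of
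$\partial_t+(-\Delta)^{\gamma/2}$, and put
$$
[S_\gamma f](x,t):=\int_{\R^N}\Gamma_\gamma(x,y,t)f(y)\,dy,
$$
$$
[D_\gamma F](x,t):=\int_0^t\int_{\R^N}\Gamma_\gamma(x,y,t-s)F(y,s)\,dy\,ds.
$$
\begin{definition}
\label{D1}
Let $\beta\le2$, and let $\varphi,\psi\ge0$ be measurable.
A pair $(u,v)$ of nonnegative measurable functions is a global-in-time solution of \eqref{eq:1.1} if
\begin{equation}
\label{eq:1.2}
u=S_\alpha\varphi+D_\alpha(v^p)<\infty,\qquad v=S_\beta\psi+D_\beta(u^q)<\infty
\end{equation}
almost everywhere in $\R^N\times(0,\infty)$.
It is nontrivial if $u+v>0$ on a set of positive measure.
\end{definition}

For the single equation $\partial_tu+(-\Delta)^{\gamma/2}u=u^p$ with $0<\gamma\le 2$ and $p>1$, nontrivial global-in-time solutions
exist exactly when $p>1+\gamma/N$; see Fujita~\cite{F} and Sugitani~\cite{S}.
For the system with $\alpha=\beta=2$, Escobedo and Herrero~\cite{EH} proved that they exist exactly when
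\begin{equation}
\label{eq:1.3}
\frac{\max\{p,q\}+1}{pq-1}<\frac N2 .
\end{equation}
Fila, Levine and Uda~\cite{FLU} and Uda~\cite{U} allowed two different uniformly elliptic operators of second order,
and Kakehi and Oshita~\cite{KO} treated $\alpha=\beta<2$.
In these results both components spread on the same length scale.

When $\alpha\neq\beta$ there are two length scales, $t^{1/\alpha}$ and $t^{1/\beta}$,
and no scaling leaves the system invariant.
Sufficient conditions for blow-up were studied by Guedda and Kirane~\cite{GK} and by Villa-Morales~\cite{V},
who points out that his condition is not optimal even for $\alpha=\beta=2$.
See also Kirane, Laskri and Tatar~\cite{KLT} and Remark~\ref{R1}~(iii) below.
Sufficient conditions for global existence were given by Andrade-Gonz\'alez and Villa-Morales~\cite{AV}.
As far as we know, the critical curve has not been determined for any pair $\alpha\ne\beta$.
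The closest sharp result is due to Majdoub~\cite{M}, who recently found the critical curve for a different system,
in which two Laplacians act on different groups of variables. There the whole curve belongs to the blow-up range.

Our starting point is the approach of Fujishima, Kawakami and Sire~\cite{FKS} to a scalar equation with degenerate
coefficients, which builds on the work of Weissler~\cite{W1,W2}.
It needs only bounds on the fundamental solution: an iteration gives a universal upper bound for global-in-time solutions,
and in the critical case the accumulation of mass violates this bound.
We apply this idea to the masses of $u$ and $v$ in one ball of radius $R$, measured at the two different times $R^\alpha$ and $R^\beta$.
The new feature is a delay. The mass of $v$ in the ball of radius $R$ feeds, through $u$,
the mass of $v$ in the much larger ball of radius $R^{\beta/\alpha}$.
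\vspace{8pt}

To state the results we need some notation. We write $\br{x}:=\max\{1,|x|\}$, also for real numbers, and
$B_R:=\{x\in\R^N:|x|<R\}$. Put
$$
q_1:=1+\frac\alpha N,\qquad
q_2:=\frac{N}{N-\alpha}\ \ \mbox{if $N>\alpha$},\qquad q_2:=\infty\ \ \mbox{if $N\le\alpha$}.
$$
For $q\le\alpha/N$ let $p_*(q):=\infty$, and for $q>\alpha/N$ let
\begin{equation}
\label{eq:1.4}
p_*(q):=\left\{
\begin{array}{ll}
\dfrac{(N+\alpha)q+\beta-\alpha}{q(Nq-\alpha)} & \mbox{if}\quad q\le1,\vspace{7pt}\\
\dfrac{N+\beta}{Nq-\alpha} & \mbox{if}\quad 1<q\le q_1,\vspace{7pt}\\
1+\dfrac\beta\alpha\cdot\dfrac{N+\alpha-(N-\alpha)q}{Nq}\quad & \mbox{if}\quad q_1<q<q_2,\vspace{7pt}\\
\dfrac{N+\beta+\alpha q}{Nq} & \mbox{if}\quad q\ge q_2.
\end{array}
\right.
\end{equation}
We say that condition (G) holds if at least one of the following is satisfied:
\begin{itemize}
\item[(G1)] $p>p_*(q)$;
\item[(G2)] $N>\alpha$, $1<q<q_2$ and $p\ge p_{**}(q):=\dfrac{Nq+\beta}{(N-\alpha)q^2}$;
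\item[(G3)] $\alpha/N<q<1$ and $p=p_*(q)$.
\end{itemize}

We begin with nonexistence.
\begin{theorem}
\label{T1}
Let $0<\alpha<\beta\le2$. If {\rm(G)} fails, then \eqref{eq:1.1} has no nontrivial global-in-time solution,
whatever the nonnegative initial data are.
\end{theorem}

The next theorem is the converse.
\begin{theorem}
\label{T2}
Let $0<\alpha<\beta\le2$ and assume {\rm(G)}. Then there are $k\in(0,N)$ and $\delta,C>0$ such that,
whenever $0\le\varphi(x),\psi(x)\le\delta\br{x}^{-N-1}$, problem \eqref{eq:1.1} has a global-in-time solution with
\begin{equation}
\label{eq:1.5}
|u(x,t)|\le C(1+|x|+t^{1/\beta})^{-\frac{k+\alpha}{q}},\qquad
|v(x,t)|\le C(1+|x|+t^{1/\beta})^{-k}.
\end{equation}
\end{theorem}

Condition (G) comes from the quantities
\begin{equation}
\label{eq:1.6}
\begin{gathered}
\theta:=\frac\alpha\beta,\qquad \kappa:=\frac{\beta+\alpha q}{pq-1},\qquad K:=\min\{N,\,Nq-\alpha\},\\
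g(k):=q\{N-\alpha+\theta(kp-N)\}-\alpha-k.
\end{gathered}
\end{equation}
Informally, suppose that $v$ has size $R^{-k}$ in $B_R$ at time $R^\beta$.
The universal upper bound requires $k\ge\kappa$, positivity of the masses requires $k\le K$,
and the delay described above requires $g(k)\ge0$.
The same quantities decide the case of slowly decaying data,
a question studied for the scalar equation by Lee and Ni~\cite{LN}.
\begin{theorem}
\label{T3}
Let $0<\alpha<\beta\le2$ and $a,b\in(0,N)$, and put $K_0:=\min\{b,\,qa-\alpha\}$.
Problem \eqref{eq:1.1} with $\varphi=\delta\br{x}^{-a}$ and $\psi=\delta\br{x}^{-b}$
has a global-in-time solution for some $\delta>0$ if and only if
\begin{equation}
\label{eq:1.7}
\big(\kappa<K_0\ \mbox{ and }\ \max\{g(\kappa),g(K_0)\}\ge0\big)
\quad\mbox{or}\quad
\big(\kappa=K_0\ \mbox{ and }\ g(\kappa)>0\big).
\end{equation}
\end{theorem}

For $\beta>2$ the kernel $\Gamma_\beta$ changes sign. Nevertheless the criterion remains the same
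for weak solutions, which are defined at the beginning of Section~5.
This covers in particular polyharmonic operators of different orders.
\begin{theorem}
\label{T4}
Let $0<\alpha<\beta<\infty$ and $p,q>1$.
\begin{itemize}
\item[\rm(i)] If {\rm(G)} fails and $\varphi,\psi\in L^1(\R^N)$ have positive integrals,
then \eqref{eq:1.1} has no global-in-time weak solution.
\item[\rm(ii)] If {\rm(G)} holds, then there are $k\in(0,N)$ and $\delta,C>0$ such that,
whenever $|\varphi(x)|,|\psi(x)|\le\delta\br{x}^{-N-1}$,
problem \eqref{eq:1.1} has a global-in-time weak solution satisfying \eqref{eq:1.5}.
\end{itemize}
\end{theorem}

\begin{remark}
\label{R1}
\rm
(i) Let $N>\alpha$ and $1<q<q_2$. Then $p_{**}(q)\le p_*(q)$ if and only if $N/\alpha-N/\beta\ge1+1/q$
(see the end of Section~2). In this case the critical exponent is $p_{**}(q)$, and global-in-time solutions exist at it.
By (G3) they also exist on the arc $\alpha/N<q<1$. At every other point of the critical curve there are none.
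\vspace{3pt}

\noindent
(ii) For example, if $N=4$, $\alpha=1$ and $\beta=2$, the critical curve is
$$
p=\frac{5q+1}{q(4q-1)}\ \ \Big(\frac14<q\le1\Big),\quad
p=\frac{4q+2}{3q^2}\ \ \Big(1\le q\le\frac43\Big),\quad
p=\frac{q+6}{4q}\ \ \Big(q\ge\frac43\Big).
$$
On this curve, nontrivial global-in-time solutions exist exactly when $q<4/3$ and $q\ne1$.
\vspace{3pt}

\noindent
(iii) In this example $p_{**}(5/4)=112/75<3/2$. Hence global-in-time solutions exist for some pairs with
both $1<p<1+\beta/N$ and $1<q<1+\alpha/N$, which is impossible in \eqref{eq:1.3}.
The nonexistence condition of \cite{KLT} concerns systems with fractional time derivatives
(we quote it from \cite[Section~1]{AABK}). When their orders are set equal to one, it becomes
$$
\frac{N(p-1)}{\beta}+\frac{Np(q-1)}{\alpha}\le p+1
\qquad\mbox{or}\qquad
\frac{N(q-1)}{\alpha}+\frac{Nq(p-1)}{\beta}\le q+1.
$$
The pairs just mentioned satisfy both inequalities, so this condition does not imply nonexistence for \eqref{eq:1.1}.
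\end{remark}

\begin{remark}
\label{R2}
\rm
The proofs of Theorems~\ref{T1}--\ref{T3} use only the bounds (K1)--(K3) of Section~2.
Therefore $-\Delta$ may be replaced by $-{\rm div}(A(x)\nabla\,\cdot)$ with a symmetric, bounded, measurable and
uniformly elliptic matrix $A$, by \cite{A}. For $\gamma<2$, the operator $(-\Delta)^{\gamma/2}$ may be replaced by
any symmetric jump operator with kernel comparable to $|x-y|^{-N-\gamma}$, by \cite{CK}.
\end{remark}

Section~2 contains two linear estimates and a reformulation of (G).
We prove Theorem~\ref{T1} in Section~3, Theorems~\ref{T2} and~\ref{T3} in Section~4, and Theorem~\ref{T4} in Section~5.

\section{Preliminaries}
The letters $c$ and $C$ stand for positive constants which may change from line to line.
They never depend on $x$, $t$, the radius $R$ or an iteration index.

We have $\Gamma_\gamma(x,y,t)=t^{-N/\gamma}G_\gamma(t^{-1/\gamma}(x-y))$, where $G_\gamma$ is continuous and
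$|G_\gamma(x)|\le C\br{x}^{-N-\gamma}$ for every $\gamma>0$ (see \cite[Lemma~2.1]{MYZ}).
If $\gamma\le2$, then $G_\gamma>0$, since it is a Gaussian or a mixture of Gaussians. Consequently:
\begin{itemize}
\item[(K1)] $\displaystyle\int_{\R^N}|\Gamma_\gamma(x,y,t)|\,dy\le C$;
\item[(K2)] $|\Gamma_\gamma(x,y,t)|\le C(t^{1/\gamma}+|x-y|)^{-N}$;
\item[(K3)] if $\gamma\le2$, then $\Gamma_\gamma\ge0$, and $\Gamma_\gamma(x,y,t)\ge ct^{-N/\gamma}$ for $|x-y|\le2t^{1/\gamma}$.
\end{itemize}
For $x\in B_R$ and $r\le R$, the set $\{y\in B_R:|x-y|<r\}$ has measure at least $cr^N$.
Thus (K3) gives, for $\gamma\le 2$ and $x\in B_R$,
\begin{align}
\label{eq:2.1}
&\Gamma_\gamma(x,y,t)\ge cR^{-N} &&\mbox{if $y\in B_R$ and $R^\gamma\le t\le3R^\gamma$},\\
\label{eq:2.2}
&\int_{B_R}\Gamma_\gamma(x,y,t)\,dy\ge c &&\mbox{if $0<t\le R^\gamma$}.
\end{align}
We write $\bar S_\gamma$ and $\bar D_\gamma$ for $S_\gamma$ and $D_\gamma$ with $\Gamma_\gamma$ replaced by $|\Gamma_\gamma|$, and put
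$$
\rho_\gamma(x,t):=\max\{1,|x|,t^{1/\gamma}\}.
$$

\begin{lemma}
\label{L21}
Let $\gamma,h>0$ and $0\le\sigma\le\min\{h,N\}$ with $(\sigma,h)\ne(N,N)$. Then, with $C$ independent of $r\ge1$,
$$
\int_{\R^N}|\Gamma_\gamma(x,y,t)|\max\{r,|y|\}^{-h}\,dy\le Cr^{\sigma-h}\max\{r,|x|,t^{1/\gamma}\}^{-\sigma}.
$$
\end{lemma}
{\bf Proof.}
Put $\rho:=\max\{r,|x|,t^{1/\gamma}\}$. By (K1), the set where $\max\{r,|y|\}\ge\rho/2$ contributes at most
$C\rho^{-h}\le Cr^{\sigma-h}\rho^{-\sigma}$.
On its complement we have $t^{1/\gamma}+|x-y|\ge\rho/2$, so by (K2) the complement contributes at most
$$
C\rho^{-N}\int_{B_\rho}\max\{r,|y|\}^{-h}\,dy\le Cr^{\sigma-h}\rho^{-\sigma}.
$$
In the last step we bound the integrand by $r^{\sigma-h}|y|^{-\sigma}$ if $\sigma<N$, and integrate over $\R^N$ if $\sigma=N<h$.
$\Box$

\begin{lemma}
\label{L22}
Let $0<k<N$, $\mu\ge0$ and $W(r):=r^{-k}(1+\log r)^{-\mu}$ for $r\ge1$. Let $F\ge0$ be measurable.
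Assume that for each $R=2^j$, $j=0,1,\dots$, there is a function $H_R\ge0$ such that
$$
F(y,s)\le H_R(s)\quad\mbox{if}\quad R\le\rho_\beta(y,s)<2R,
\qquad
\int_0^{(2R)^\beta}H_R(s)\,ds\le CW(R).
$$
Then $\bar D_\beta F\le CW(\rho_\beta)$.
\end{lemma}
{\bf Proof.}
Let $Q_j:=\{2^j\le\rho_\beta<2^{j+1}\}$ and $(x,t)\in Q_i$.
By (K1), each $Q_j$ contributes at most $CW(2^j)$ to $[\bar D_\beta F](x,t)$.
If $j\le i-2$ and $(y,s)\in Q_j$ with $s<t$, then $\rho_\beta(y,s)\le\rho_\beta(x,t)/2$, and hence
$(t-s)^{1/\beta}+|x-y|\ge c2^i$. By (K2), such a $Q_j$ contributes at most $C2^{(j-i)N}W(2^j)$.
Since $0<k<N$, we obtain
$$
[\bar D_\beta F](x,t)\le C\sum_{0\le j\le i-2}2^{(j-i)N}W(2^j)+C\sum_{j\ge\max\{0,i-1\}}W(2^j)\le CW(2^i),
$$
which proves the lemma.
$\Box$
\vspace{5pt}

We turn to condition (G). Put $m:=q(N-\alpha)$. Direct computation from \eqref{eq:1.6} gives
\begin{align}
\label{eq:2.3}
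g(k)&=\theta(pq-1)(k-\kappa)+(1-\theta)(m-k),\\
\label{eq:2.4}
g(Nq-\alpha)&=\theta q\{p(Nq-\alpha)-N-\beta\}.
\end{align}
In particular, $g$ is affine with slope $\theta pq-1$, and $g(\kappa)=(1-\theta)(m-\kappa)$.
We call a number $k$ {\it admissible} if
$$
\big(\kappa\le k<K\ \mbox{ and }\ g(k)\ge0\big)
\qquad\mbox{or}\qquad
\big(\kappa\le k=K<N\ \mbox{ and }\ g(k)>0\big).
$$
\begin{lemma}
\label{L23}
Condition {\rm(G)} holds if and only if there is an admissible number.
\end{lemma}
{\bf Proof.}
If $q\le\alpha/N$, then $K\le0<\kappa$ and both statements are false. Let $q>\alpha/N$, so that $K>0$.
Since $g$ is affine, an admissible number exists if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\kappa<K$ and $g(K)>0$;
\item[(b)] $\kappa<K$ and $\kappa\le m$;
\item[(c)] $\kappa=K<\min\{N,m\}$.
\end{itemize}
Note that $K>m$ if and only if $1<q<q_2$. As functions of $p$, $\kappa$ is decreasing and $g(K)$ is increasing.

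Let $q\le1$ or $q\ge q_2$. Then $K\le m$, so $\kappa<K$ implies $g(K)>0$ by \eqref{eq:2.3}.
The first and last lines of \eqref{eq:1.4} give the solution $p$ of $\kappa=K$.
Hence (a) is equivalent to (G1), and (b) implies (a).
Moreover, $K<\min\{N,m\}$ if and only if $q<1$, so (c) is equivalent to (G3).

Let $1<q<q_2$. Then $K>m$, so (c) is impossible, and $g(K)>0$ implies $\kappa<K$ by \eqref{eq:2.3}.
The two middle lines of \eqref{eq:1.4} give the solution $p$ of $g(K)=0$. Hence (a) is equivalent to (G1).
Finally, (b) reduces to $\kappa\le m$, which is (G2).
$\Box$
\vspace{5pt}

If $N>\alpha$, $1<q<q_2$ and $p=p_{**}(q)$, then $g(\kappa)=0$ and $g(K)=(\theta pq-1)(K-\kappa)$ with $K>\kappa$.
Thus $p_{**}(q)\le p_*(q)$ if and only if $\theta qp_{**}(q)\le1$. This is the inequality in Remark~\ref{R1}~(i).

\section{Proof of Theorem~\ref{T1}}
We first isolate the inequalities which force condition (G). They will be used again in Section~5.
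\begin{lemma}
\label{L31}
Let $\lambda,R_0\ge1$, and let $L,M:[R_0,\infty)\to(0,\infty)$ be nondecreasing functions with the following properties:
\begin{itemize}
\item[\rm(P1)] $M(R)\le CR^{N-\kappa}$, and $\kappa\ne N$;
\item[\rm(P2)] $M(\lambda R)\ge cR^{N+\alpha-Nq}L(R)^q$, and if $M$ is bounded, the right-hand side tends to $0$ as $R\to\infty$;
\item[\rm(P3)] $L(\lambda R^{1/\theta})\ge cR^{N+\beta-Np}M(R)^p$, and if $L$ is bounded, the right-hand side tends to $0$ as $R\to\infty$.
\end{itemize}
Then
\begin{equation}
\label{eq:3.1}
k_*:=N-\limsup_{R\to\infty}\frac{\log M(R)}{\log R}\in[\kappa,K],\qquad g(k_*)\ge0,
\end{equation}
and {\rm(G)} holds.
\end{lemma}
{\bf Proof.}
Put $w_k(R):=R^{k-N}M(R)$. Since $L,M\ge c$, (P2) gives $w_K\ge c$, while (P1) gives $w_\kappa\le C$.
Thus $k_*\in[\kappa,K]$.
Applying (P2) at the radius $\lambda R^{1/\theta}$ and then (P3), we find, for each fixed $k$,
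\begin{equation}
\label{eq:3.2}
w_k(\lambda^2R^{1/\theta})
\ge cR^{\frac{k+\alpha-Nq}{\theta}+q(N+\beta-kp)}w_k(R)^{pq}
=cR^{-g(k)/\theta}w_k(R)^{pq}.
\end{equation}
Let $k=k_*$, take logarithms, divide by $\log R$ and pass to the upper limit.
Since $\limsup_{R\to\infty}\log w_{k_*}(R)/\log R=0$, we get $g(k_*)\ge0$. This proves \eqref{eq:3.1}.

By Lemma~\ref{L23} it remains to find an admissible number. If $k_*<K$, then $k_*$ is admissible.
Suppose that $k_*=K$ and $g(K)>0$. If $K<N$, then $K$ is admissible.
If $K=N$, then $\kappa<K$ by (P1), and every number slightly smaller than $K$ is admissible.

We are left with the case $g(K)=0$. We claim that
\begin{equation}
\label{eq:3.3}
\lim_{R\to\infty}w_K(R)=\infty.
\end{equation}
Let $K=N$ and $r=\lambda R^{1/\theta}$. By (P3) and $M\ge c$ we have
$r^{N+\alpha-Nq}L(r)^q\ge cR^{-g(N)/\theta}=c$. Hence $w_K=M$ is unbounded by (P2), and \eqref{eq:3.3} holds.
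Let $K=Nq-\alpha$. Then $Kp=N+\beta$ by \eqref{eq:2.4}, so $R^{N+\beta-Np}M(R)^p=w_K(R)^p\ge c$.
Hence $L$ is unbounded by (P3), and (P2) gives $w_K(\lambda R)\ge cL(R)^q\to\infty$. This proves \eqref{eq:3.3}.

By \eqref{eq:3.3} and (P1) we have $\kappa<K$. Suppose that $\theta pq>1$.
Let $c_0$ be the constant in \eqref{eq:3.2} for $k=K$. By \eqref{eq:3.3} there is $r_0\ge R_0$ with
$c_0^{1/(pq-1)}w_K(r_0)\ge2$. Put $r_{n+1}:=\lambda^2r_n^{1/\theta}$. Then \eqref{eq:3.2} gives
$$
c_0^{1/(pq-1)}w_K(r_n)\ge2^{(pq)^n},\qquad n=0,1,\dots.
$$
On the other hand, $\log r_n\le C\theta^{-n}$, so $\log w_K(r_n)\le C\theta^{-n}$ by (P1).
This contradicts $pq>1/\theta$. Therefore $\theta pq\le1$, so $g(\kappa)\ge g(K)=0$, and $\kappa$ is admissible.
$\Box$
\vspace{5pt}

Now let $\beta\le 2$, and let $(u,v)$ be a nontrivial global-in-time solution.
After replacing $u$ and $v$ by the right-hand sides in \eqref{eq:1.2}, we may assume that both identities hold
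everywhere, with values in $[0,\infty]$. For $R\ge1$ put
\begin{equation}
\label{eq:3.4}
\begin{split}
L(R)&:=\int_{B_R}\varphi\,dx+\int_0^{R^\alpha}\!\!\int_{B_R}v^p\,dx\,dt,\\
M(R)&:=\int_{B_R}\psi\,dx+\int_0^{R^\beta}\!\!\int_{B_R}u^q\,dx\,dt.
\end{split}
\end{equation}
By \eqref{eq:1.2} and \eqref{eq:2.1},
\begin{align}
\label{eq:3.5}
u&\ge cR^{-N}L(R)\quad\mbox{in}\quad B_R\times(2R^\alpha,3R^\alpha),\\
\label{eq:3.6}
v&\ge cR^{-N}M(R)\quad\mbox{in}\quad B_R\times(2R^\beta,3R^\beta).
\end{align}
In particular, $L$ and $M$ are finite.
The next lemma replaces the universal bound of \cite[Lemma~3.1]{FKS}.
We iterate on shrinking time intervals, in the manner of the slicing method of \cite{AKT}.
\begin{lemma}
\label{L32}
For all $R\ge1$ we have $M(R)\le CR^{N-\kappa}$ and
\begin{equation}
\label{eq:3.7}
u\ge cR^{\alpha-Np}M(R)^p\quad\mbox{in}\quad B_R\times(\tfrac52R^\beta,3R^\beta).
\end{equation}
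\end{lemma}
{\bf Proof.}
We may assume $M(R)>0$. Put $t_j:=(\frac52-2^{-j-1})R^\beta$ for $j=0,1,\dots$, and suppose that
\begin{equation}
\label{eq:3.8}
v\ge\omega_j>0\quad\mbox{in}\quad B_R\times(t_j,3R^\beta).
\end{equation}
By \eqref{eq:3.6} this holds for $j=0$ with $\omega_0=cR^{-N}M(R)$.
In the equation for $u$ we keep only the integral over $B_R\times(t-2^{-j-3}R^\alpha,t)$.
Since $R^\alpha\le R^\beta$, it follows from \eqref{eq:2.2} that
$$
u\ge c2^{-j}R^\alpha\omega_j^p\quad\mbox{in}\quad B_R\times(t_j+2^{-j-3}R^\beta,3R^\beta).
$$
For $j=0$ this gives \eqref{eq:3.7}.
Next, in the equation for $v$ we keep only the integral over $B_R\times(t-2^{-j-3}R^\beta,t)$.
By \eqref{eq:2.2} we obtain \eqref{eq:3.8} for $j+1$ with
$$
\omega_{j+1}:=c_12^{-j(q+1)}R^{\beta+\alpha q}\omega_j^{pq},
$$
where $c_1\in(0,1)$ is independent of $j$ and $R$.
The numbers $y_j:=R^\kappa\omega_j$ satisfy $y_{j+1}=c_12^{-j(q+1)}y_j^{pq}$, so
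$$
(pq)^{-j}\log y_j\ge\log y_0-C_1,\qquad
C_1:=\sum_{i=0}^\infty\frac{|\log c_1|+i(q+1)\log2}{(pq)^{i+1}}<\infty.
$$
If $\log y_0>C_1$, then $\omega_j\to\infty$ and $v=\infty$ in $B_R\times(\frac52R^\beta,3R^\beta)$, which is impossible.
Hence $y_0\le e^{C_1}$, that is, $M(R)\le CR^{N-\kappa}$.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T1}.}
Given a nontrivial global-in-time solution, we check the assumptions of Lemma~\ref{L31}
for the functions \eqref{eq:3.4} with $\lambda=3^{1/\alpha}$.
By \eqref{eq:3.5} and \eqref{eq:3.6}, for $R\ge1$,
\begin{align*}
M(\lambda R)&\ge\int_{2R^\alpha}^{3R^\alpha}\!\!\int_{B_R}u^q\,dx\,dt\ge cR^{N+\alpha-Nq}L(R)^q,\\
L(\lambda R^{1/\theta})&\ge\int_{2R^\beta}^{3R^\beta}\!\!\int_{B_R}v^p\,dx\,dt\ge cR^{N+\beta-Np}M(R)^p.
\end{align*}
Since the solution is nontrivial, one of $L$ and $M$ is positive for large $R$, and by these inequalities so is the other.
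If $M$ is bounded, then $u^q$ is integrable on $\R^N\times(0,\infty)$, and the middle term of the first line tends to $0$.
The same argument applies to $L$ and the second line. Thus (P2) and (P3) hold.

The bound in (P1) is Lemma~\ref{L32}. If $\kappa=N$, this bound shows that $u^q$ is integrable.
However, \eqref{eq:3.7} gives
$$
\int_{5R^\beta/2}^{3R^\beta}\int_{B_R}u^q\,dx\,dt\ge cR^{N+\beta+\alpha q-Npq}=cR^{(pq-1)(\kappa-N)}=c
$$
for all large $R$, a contradiction. Hence (P1) holds, and Lemma~\ref{L31} yields (G).
$\Box$

\section{Proofs of Theorems~\ref{T2} and \ref{T3}}
We construct a supersolution from an admissible number.
Like the envelopes in \cite{M}, its first component has a far-field term and a near-field term,
the latter produced by the source at recent times.

Let $0<\alpha<\beta<\infty$ and let $k$ be admissible. Then $0<k<N$ and
$$
\ell:=\frac{k+\alpha}{q}\in(0,N].
$$
We call $k$ {\it exceptional} if $k=\kappa$ and $g(k)=0$, that is, if $k=\kappa=m$.
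Put $\mu:=1/(pq-1)$ if $k$ is exceptional and $\mu:=0$ otherwise, and define
$$
\Lambda(r):=(1+\log\br{r})^{-\mu},\qquad V:=\rho_\beta^{-k}\Lambda(\rho_\beta).
$$
\begin{lemma}
\label{L41}
Let $a\ge\ell$ and $b\ge k$. If $\ell=N$ or $k$ is exceptional, assume that both inequalities are strict.
Then there is a function $U$ with $0<U\le C\rho_\beta^{-\ell}$ such that
\begin{equation}
\label{eq:4.1}
\bar S_\alpha\br{\cdot}^{-a}+\bar D_\alpha(V^p)\le CU,\qquad
\bar S_\beta\br{\cdot}^{-b}+\bar D_\beta(U^q)\le CV.
\end{equation}
\end{lemma}
{\bf Proof.}
{\it Step 1: choice of exponents.}
Put $h:=kp$ and
$$
e_1:=q(h-\alpha)-\beta-k=(pq-1)(k-\kappa)\ge0.
$$
Since $\beta>\alpha$, this implies $h>\ell+\alpha$.
If $h>N$, let $\sigma:=N$. If $h\le N$, choose $\sigma\in(\ell+\alpha,h)$ with $h-\sigma<\beta$. Put
$$
\nu:=\frac{h-\sigma}{\beta}>0,\qquad e_2:=q(\sigma+\alpha\nu-\alpha-\ell).
$$
If $h>N$, then $e_2=g(k)\ge0$. If $h\le N$, then $e_2>0$ and $\nu<1$. In both cases
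\begin{equation}
\label{eq:4.2}
e_2-e_1=(\beta-\alpha)(1-q\nu).
\end{equation}
For exceptional $k$ we have $h=N+\beta/q>N$. Hence $e_1=e_2=0$ if and only if $k$ is exceptional.
We also note that
\begin{equation}
\label{eq:4.3}
\mbox{if $\nu\ge1$, then $\sigma=N$, $\mu=0$, and either $\nu>1$ or $\ell<N$.}
\end{equation}
Indeed, in this case $h>N$ and $g(k)=e_2=q\{N-\ell+\alpha(\nu-1)\}$.
If this number were zero, we would have $\ell=N$, so $k=Nq-\alpha=K$ and $g(k)=0$, contrary to admissibility.
Thus $e_2>0$, which gives \eqref{eq:4.3}.

From now on we write
$$
P:=\rho_\beta(x,t),\qquad z:=\max\{1,t/P^\alpha\},\qquad \rho:=\rho_\alpha(x,t)=Pz^{1/\alpha},
$$
and we define
\begin{equation}
\label{eq:4.4}
U(x,t):=\Lambda(P)^pP^{-\ell}\left\{z^{-\ell/\alpha}(1+\log z)+P^{-e_2/q}z^{-\nu}\right\}.
\end{equation}
Clearly $\Lambda(\rho)^p\rho^{-\ell}\le U\le CP^{-\ell}$.
\vspace{3pt}

\noindent
{\it Step 2: the initial data.}
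If $\mu=0$, Lemma~\ref{L21} with $r=1$ gives
$\bar S_\alpha\br{\cdot}^{-a}\le C\rho^{-\ell}$ and $\bar S_\beta\br{\cdot}^{-b}\le CP^{-k}$.
If $\mu>0$, then $k<K$ by admissibility, so $\ell<\min\{a,N\}$ and $k<\min\{b,N\}$.
The same lemma then gives these bounds with slightly larger exponents, which absorb the logarithms.
In either case $\bar S_\alpha\br{\cdot}^{-a}\le CU$ and $\bar S_\beta\br{\cdot}^{-b}\le CV$.
\vspace{3pt}

\noindent
{\it Step 3: the estimate of $\bar D_\alpha(V^p)$.}
We have $V(y,s)^p\le C\Lambda(s)^p\max\{\br{s}^{1/\beta},|y|\}^{-h}$.
Lemma~\ref{L21} with $r=\br{s}^{1/\beta}$ yields
\begin{equation}
\label{eq:4.5}
[\bar D_\alpha(V^p)](x,t)\le C\int_0^t\Lambda(s)^p\br{s}^{-\nu}
\max\{\br{s}^{1/\beta},|x|,(t-s)^{1/\alpha}\}^{-\sigma}\,ds.
\end{equation}
If $t\le P^\alpha$, then $\rho=P=\br{x}$, and we let $I_1$ be the whole integral and $I_2:=0$.
If $t>P^\alpha$, then $\rho=t^{1/\alpha}$, and we let $I_1$ and $I_2$ be the integrals over $(0,t/2)$ and $(t/2,t)$.
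In $I_1$ the maximum is at least $c\rho$, so
$$
I_1\le C\rho^{-\sigma}\int_0^{\rho^\alpha}\Lambda(s)^p\br{s}^{-\nu}\,ds.
$$
If $\nu<1$, this is at most $C\Lambda(\rho)^p\rho^{-\sigma+\alpha(1-\nu)}=C\Lambda(\rho)^p\rho^{-\ell-e_2/q}$.
If $\nu\ge1$, then by \eqref{eq:4.3} it is at most $C\rho^{-\ell}$, and $\Lambda\equiv1$. Thus $I_1\le CU$.

Let $t>P^\alpha$. For $t/2<s<t$ we have $\Lambda(s)\le C\Lambda(P)$ and $\max\{\br{s}^{1/\beta},|x|\}\ge cP$. Hence
$$
I_2\le C\Lambda(P)^p\,t^{-\nu}\int_0^t\max\{P^\alpha,\tau\}^{-\sigma/\alpha}\,d\tau.
$$
If $\sigma\le\alpha$, the integral is at most $t^{1-\sigma/\alpha}(1+\log z)$, and
$t^{1-\nu-\sigma/\alpha}=\rho^{-\ell-e_2/q}\le P^{-\ell}z^{-\ell/\alpha}$.
If $\sigma>\alpha$, the integral is at most $CP^{\alpha-\sigma}$, and
$t^{-\nu}P^{\alpha-\sigma}=P^{-\ell-e_2/q}z^{-\nu}$.
In both cases $I_2\le CU$. This proves the first inequality in \eqref{eq:4.1}.
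\vspace{3pt}

\noindent
{\it Step 4: the estimate of $\bar D_\beta(U^q)$.}
Let $R\ge1$ and $R\le P<2R$. Then $z$ is comparable to $Z:=\max\{1,t/R^\alpha\}$. Since $q\ell=k+\alpha$, \eqref{eq:4.4} gives
$$
U(x,t)^q\le H_R(t):=C\Lambda(R)^{pq}R^{-k-\alpha}\left\{Z^{-1-k/\alpha}(1+\log Z)^q+R^{-e_2}Z^{-q\nu}\right\}.
$$
Therefore
$$
\int_0^{(2R)^\beta}H_R(t)\,dt\le C\Lambda(R)^{pq}R^{-k}J(R),\qquad
J(R):=1+R^{-e_2}\int_1^{2^\beta R^{\beta-\alpha}}Z^{-q\nu}\,dZ.
$$
By \eqref{eq:4.2}, we have $J(R)\le1+C(R^{-e_1}+R^{-e_2})$ if $e_1\ne e_2$, and
$J(R)\le1+CR^{-e_2}(1+\log R)$ if $e_1=e_2$.
Thus $J$ is bounded unless $k$ is exceptional, and in that case $J(R)\le C(1+\log R)=C\Lambda(R)^{1-pq}$.
So the integral of $H_R$ is always at most $CR^{-k}\Lambda(R)$.
Lemma~\ref{L22} gives $\bar D_\beta(U^q)\le CV$, which completes the proof.
$\Box$

\begin{lemma}
\label{L42}
Let $\beta\le2$, and let $k$, $a$ and $b$ be as in Lemma~{\rm\ref{L41}}.
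There is $\delta>0$ such that, if $0\le\varphi\le\delta\br{x}^{-a}$ and $0\le\psi\le\delta\br{x}^{-b}$,
then \eqref{eq:1.1} has a global-in-time solution satisfying \eqref{eq:1.5}.
\end{lemma}
{\bf Proof.}
Let $\varepsilon>0$ and $\delta:=\min\{\varepsilon^p,\varepsilon^{pq}\}$. Define
\begin{equation}
\label{eq:4.6}
{\cal U}[v]:=S_\alpha\varphi+D_\alpha(|v|^p),\qquad
{\cal V}[v]:=S_\beta\psi+D_\beta(|{\cal U}[v]|^q).
\end{equation}
By \eqref{eq:4.1} and $pq>1$, for small $\varepsilon$,
\begin{equation}
\label{eq:4.7}
|v|\le\varepsilon V\quad\Longrightarrow\quad
|{\cal U}[v]|\le C\varepsilon^pU,\quad |{\cal V}[v]|\le C\varepsilon^{pq}V\le\varepsilon V,
\end{equation}
where $C$ is independent of $\varepsilon$.
Put $v_0:=0$ and $v_{n+1}:={\cal V}[v_n]$. Since the kernels and the data are nonnegative,
the sequence $\{v_n\}$ is nondecreasing, and $v_n\le\varepsilon V$.
By monotone convergence, $v:=\lim_{n\to\infty}v_n$ and $u:={\cal U}[v]$ satisfy \eqref{eq:1.2}.
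The bounds \eqref{eq:1.5} follow from \eqref{eq:4.7}.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T2}.}
By Lemma~\ref{L23} there is an admissible number $k$. Apply Lemma~\ref{L42} with $a=b=N+1$.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T3}.}
Note that $K_0<K$. Assume \eqref{eq:1.7}, and choose $k\in\{\kappa,K_0\}$ with $g(k)\ge0$.
Then $k$ is admissible, $\ell\le a<N$ and $k\le b$.
If $k$ is exceptional, then $k<K_0$ by \eqref{eq:1.7}, so $\ell<a$ and $k<b$.
Thus Lemma~\ref{L42} gives a global-in-time solution for small $\delta$.

Conversely, suppose that a global-in-time solution exists for some $\delta>0$.
As shown in Section~3, the functions \eqref{eq:3.4} satisfy (P1)--(P3).
The initial data give $L(R)\ge cR^{N-a}$ and $M(R)\ge cR^{N-b}$. Together with (P2), this yields
\begin{equation}
\label{eq:4.8}
M(R)\ge cR^{N-K_0},\qquad R\ge1.
\end{equation}
By \eqref{eq:3.1} we have $k_*\in[\kappa,K_0]$ and $g(k_*)\ge0$.
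Since $g$ is affine, \eqref{eq:1.7} follows once we exclude the case $\kappa=K_0=m$.

In that case $\kappa p=N+\beta/q$. Let $R$ be large and $5/2\le s\le R^\beta$.
Applying \eqref{eq:3.6} and \eqref{eq:4.8} at the radius $(2s/5)^{1/\beta}$, we get
$$
\int_{B_R}v(y,s)^p\,dy\ge cs^{(N-\kappa p)/\beta}=cs^{-1/q}.
$$
For $x\in B_R$ and $5R^\alpha<t<R^\beta$, it follows from \eqref{eq:1.2} and \eqref{eq:2.1} that
$$
u(x,t)\ge cR^{-N}\int_{t-2R^\alpha}^{t-R^\alpha}\int_{B_R}v^p\,dy\,ds\ge cR^{\alpha-N}t^{-1/q}.
$$
Hence $M(R)\ge cR^{N-m}\log(R^{\beta-\alpha}/5)$. Since $m=\kappa$, this contradicts Lemma~\ref{L32}.
$\Box$

\section{Proof of Theorem~\ref{T4}}
Let $0<\alpha<\beta<\infty$, $p,q>1$ and $\varphi,\psi\in L^1(\R^N)$.
A pair $(u,v)$ of real-valued measurable functions is a {\it global-in-time weak solution} of \eqref{eq:1.1} if
$(|u|^q+|v|^p)\br{x}^{-N-\alpha}$ is integrable on $\R^N\times(0,T)$ for every $T>0$, and
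\begin{equation}
\label{eq:5.1}
\begin{split}
\int\varphi\,\zeta(\cdot,0)\,dx+\iint|v|^p\zeta\,dx\,dt
&=\iint u\,\{-\partial_t\zeta+(-\Delta)^{\alpha/2}\zeta\}\,dx\,dt,\\
\int\psi\,\zeta(\cdot,0)\,dx+\iint|u|^q\zeta\,dx\,dt
&=\iint v\,\{-\partial_t\zeta+(-\Delta)^{\beta/2}\zeta\}\,dx\,dt
\end{split}
\end{equation}
for all $\zeta\in C_c^\infty(\R^N\times[0,\infty))$.
The right-hand sides converge because
\begin{equation}
\label{eq:5.2}
|(-\Delta)^{\gamma/2}\chi(x)|\le C_\chi\br{x}^{-N-\gamma},\qquad \chi\in C_c^\infty(\R^N),\quad\gamma>0.
\end{equation}
Indeed, $(-\Delta)^{\gamma/2}\chi$ is bounded, and outside the support of $\chi$ it equals
a constant multiple (possibly zero) of $|\cdot|^{-N-\gamma}*\chi$.
\vspace{5pt}

\noindent
{\bf Proof of assertion (i).}
Suppose that a global-in-time weak solution exists.
We verify (P1)--(P3) by the test function method \cite{MP}, using a polynomially decaying weight as in \cite{DF}.
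Let $\chi\in C_c^\infty(\R^N)$ be nonnegative, radially nonincreasing and equal to $1$ on $B_1$, and put
$$
\Phi(x):=\sum_{j=0}^\infty2^{-j(N+\alpha)}\chi(2^{-j}x).
$$
Then $\Phi$ is radially nonincreasing and comparable to $\br{x}^{-N-\alpha}$.
By \eqref{eq:5.2}, the operator $(-\Delta)^{\gamma/2}$ applied to the $j$-th term is bounded in absolute value by
$C2^{-j\alpha}\br{x}^{-N-\gamma}$. Hence $|(-\Delta)^{\gamma/2}\Phi|\le C\Phi$ for $\gamma\in\{\alpha,\beta\}$.

Let $\eta$ be a high power of a smooth nonincreasing function on $[0,\infty)$ which equals $1$ at $0$ and vanishes on $[1,\infty)$,
so that $\eta+|\eta'|\le C\min\{\eta^{1/p},\eta^{1/q}\}$.
By dominated convergence along the partial sums, \eqref{eq:5.1} holds for
$\zeta_{R,T}(x,t):=\Phi(x/R)\eta(t/T)$. The functions
$$
X(R,T):=\iint|v|^p\zeta_{R,T}\,dx\,dt,\qquad Y(R,T):=\iint|u|^q\zeta_{R,T}\,dx\,dt
$$
are finite and nondecreasing in each variable.
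As $R\to\infty$, the initial terms in \eqref{eq:5.1} tend to $\Phi(0)\int\varphi\,dx>0$ and $\Phi(0)\int\psi\,dx>0$.
Thus, for large $R$ and $T\ge R^\alpha$,
\begin{equation}
\label{eq:5.3}
1+X(R,T)\le CR^{-\alpha}\iint|u|\,\Phi(x/R)\,\eta(t/T)^{1/q}\,dx\,dt.
\end{equation}
By the H\"older inequality, and by the same argument for the second equation,
\begin{align}
\label{eq:5.4}
(1+X(R,T))^q&\le CR^{-\alpha q}(R^NT)^{q-1}\,Y(R,T),\qquad T\ge R^\alpha,\\
\label{eq:5.5}
(1+Y(R,R^\beta))^p&\le CR^{Np-N-\beta}\,X(R,R^\beta).
\end{align}
If $u\in L^q(\R^N\times(0,\infty))$, then for every bounded measurable set $E$ the integral in \eqref{eq:5.3} is at most
$C\|u\|_{L^1(E)}+C(R^NT)^{1-1/q}\|u\|_{L^q(E^c)}$.
In this case, therefore, the factor $Y(R,T)$ in \eqref{eq:5.4} can be replaced by $o(1)$ as $R\to\infty$, uniformly in $T\ge R^\alpha$.
Likewise, if $v\in L^p(\R^N\times(0,\infty))$, the factor $X(R,R^\beta)$ in \eqref{eq:5.5} can be replaced by $o(1)$.

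Put $L(R):=1+X(R,R^\alpha)$ and $M(R):=1+Y(R,R^\beta)$.
By monotone convergence, $u\in L^q$ if $M$ is bounded, and $v\in L^p$ if $L$ is bounded.
Since $Y(R,R^\alpha)\le M(R)$ and $X(R,R^\beta)\le L(R^{1/\theta})$,
inequality \eqref{eq:5.4} with $T=R^\alpha$ and inequality \eqref{eq:5.5} give (P2) and (P3) with $\lambda=1$.
Combining \eqref{eq:5.5} with \eqref{eq:5.4} for $T=R^\beta$, we obtain
\begin{equation}
\label{eq:5.6}
M(R)^{pq}\le CR^{(pq-1)(N-\kappa)}\,Y(R,R^\beta),
\end{equation}
and so $M(R)\le CR^{N-\kappa}$. If $\kappa=N$, then $M$ is bounded, and the last factor in \eqref{eq:5.6}
can be replaced by $o(1)$. This contradicts $M\ge1$.
Hence (P1) holds, and Lemma~\ref{L31} implies (G).
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of assertion (ii).}
Take an admissible number $k$ and $a=b=N+1$.
Lemma~\ref{L41} holds for all orders, so the maps \eqref{eq:4.6} satisfy \eqref{eq:4.7}
with the same choice of $\delta$.
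The measurable functions with $|v|\le\varepsilon V$ form a complete metric space with the distance
$d(v,\tilde v):=\sup(|v-\tilde v|/V)$. Since $p,q>1$, the mean value theorem, \eqref{eq:4.1} and \eqref{eq:4.7} give
$$
|{\cal U}[v]-{\cal U}[\tilde v]|\le C\varepsilon^{p-1}d(v,\tilde v)\,U,\qquad
d({\cal V}[v],{\cal V}[\tilde v])\le C\varepsilon^{pq-1}d(v,\tilde v).
$$
For small $\varepsilon$, the map ${\cal V}$ therefore has a fixed point $v$, and the pair $({\cal U}[v],v)$ satisfies \eqref{eq:1.5}.
As this pair is bounded, \eqref{eq:5.1} follows from the Fubini theorem and the identity
$$
\int_s^\infty e^{-(t-s)(-\Delta)^{\gamma/2}}\{-\partial_t\zeta+(-\Delta)^{\gamma/2}\zeta\}(\cdot,t)\,dt=\zeta(\cdot,s),
\qquad s\ge0.
$$
This finishes the proof of Theorem~\ref{T4}.
$\Box$

\begin{thebibliography}{99}
\small

\bibitem{AKT}
R. Agemi, Y. Kurokawa and H. Takamura,
Critical curve for $p$-$q$ systems of nonlinear wave equations in three space dimensions,
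J. Differential Equations {\bf 167} (2000), 87--133.

\bibitem{AABK}
B. Ahmad, A. Alsaedi, M. Berbiche and M. Kirane,
Existence of global solutions and blow-up of solutions for coupled systems of fractional diffusion equations,
Electron. J. Differential Equations {\bf 2020} (2020), No.~110, 1--28.

\bibitem{AV}
A. C. Andrade-Gonz\'alez and J. Villa-Morales,
Existence of mild solutions for a system of partial differential equations with time-dependent generators,
arXiv:1310.6633.

\bibitem{A}
D. G. Aronson,
Bounds for the fundamental solution of a parabolic equation,
Bull. Amer. Math. Soc. {\bf 73} (1967), 890--896.

\bibitem{CK}
Z.-Q. Chen and T. Kumagai,
Heat kernel estimates for stable-like processes on $d$-sets,
Stochastic Process. Appl. {\bf 108} (2003), 27--62.

\bibitem{DF}
M. D'Abbicco and K. Fujiwara,
A test function method for evolution equations with fractional powers of the Laplace operator,
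Nonlinear Anal. {\bf 202} (2021), 112114.

\bibitem{EH}
M. Escobedo and M. A. Herrero,
Boundedness and blow up for a semilinear reaction-diffusion system,
J. Differential Equations {\bf 89} (1991), 176--202.

\bibitem{FLU}
M. Fila, H. A. Levine and Y. Uda,
A Fujita-type global existence--global non-existence theorem for a system of reaction diffusion equations with differing diffusivities,
Math. Methods Appl. Sci. {\bf 17} (1994), 807--835.

\bibitem{FKS}
Y. Fujishima, T. Kawakami and Y. Sire,
Critical exponent for the global existence of solutions to a nonlinear degenerate/singular parabolic equation,
arXiv preprint, 2017.

\bibitem{F}
H. Fujita,
On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$,
J. Fac. Sci. Univ. Tokyo Sect. I {\bf 13} (1966), 109--124.

\bibitem{GK}
M. Guedda and M. Kirane,
Criticality for some evolution equations,
Differ. Equ. {\bf 37} (2001), 540--550.

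\bibitem{KO}
T. Kakehi and Y. Oshita,
Blowup and global existence of a solution to a semilinear reaction-diffusion system with the fractional Laplacian,
Math. J. Okayama Univ. {\bf 59} (2017), 175--218.

\bibitem{KLT}
M. Kirane, Y. Laskri and N.-e. Tatar,
Critical exponents of Fujita type for certain evolution equations and systems with spatio-temporal fractional derivatives,
J. Math. Anal. Appl. {\bf 312} (2005), 488--501.

\bibitem{LN}
T.-Y. Lee and W.-M. Ni,
Global existence, large time behavior and life span of solutions of a semilinear parabolic Cauchy problem,
Trans. Amer. Math. Soc. {\bf 333} (1992), 365--378.

\bibitem{M}
M. Majdoub,
On a Fujita-type conjecture of Levine for degenerate weakly coupled parabolic systems,
arXiv:2612.05166.

\bibitem{MYZ}
C. Miao, B. Yuan and B. Zhang,
Well-posedness of the Cauchy problem for the fractional power dissipative equations,
Nonlinear Anal. {\bf 68} (2008), 461--484.

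\bibitem{MP}
E. Mitidieri and S. I. Pohozaev,
A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities,
Proc. Steklov Inst. Math. {\bf 234} (2001), 1--362.

\bibitem{S}
S. Sugitani,
On nonexistence of global solutions for some nonlinear integral equations,
Osaka J. Math. {\bf 12} (1975), 45--51.

\bibitem{U}
Y. Uda,
The critical exponent for a weakly coupled system of the generalized Fujita type reaction-diffusion equations,
Z. Angew. Math. Phys. {\bf 46} (1995), 366--383.

\bibitem{V}
J. Villa-Morales,
Blow up of mild solutions of a system of partial differential equations with distinct fractional diffusions,
Electron. J. Differential Equations {\bf 2014} (2014), No.~41, 1--9.

\bibitem{W1}
F. B. Weissler,
Local existence and nonexistence for semilinear parabolic equations in $L^p$,
Indiana Univ. Math. J. {\bf 29} (1980), 79--102.

\bibitem{W2}
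F. B. Weissler,
Existence and non-existence of global solutions for a semilinear heat equation,
Israel J. Math. {\bf 38} (1981), 29--40.

\end{thebibliography}
\end{document}
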